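\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\f}{\mathbf f}
\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tUD}{{}^{\mathrm{Dr}}\widetilde{\mathbf U}^\imath}
\newcommand{\bB}{\mathbf B}
\newcommand{\TT}{\mathbf T}
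\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\td}{\widetilde d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ten}{\operatorname{Ten}}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title[Quasi-split affine $\imath$quantum groups of all types]
{Drinfeld type presentations of quasi-split affine $\imath$quantum groups of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a Drinfeld type presentation of the universal quasi-split $\imath$quantum group attached to any affine Dynkin diagram and any diagram involution. When the involution fixes the affine node, the generators are currents and every relation is given in closed form. This includes the five twisted families. For the other involutions the presentation is parabolic, and the commuting imaginary root vectors are joined by copies of the augmented $q$-Onsager algebra. The proof is uniform in the type.
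\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A quasi-split Satake diagram is a Dynkin diagram $\I$ together with an automorphism $\tau$ such that $\tau^2=1$. It determines a universal $\imath$quantum group $\tUi$, which is a coideal subalgebra of the Drinfeld double $\tU$; cf. \cite{Ko14,WZ23}. When $\I$ is affine, one asks for a counterpart of Drinfeld's current presentation of the quantum affine algebra.

Building on the root vectors of Baseilhac and Kolb \cite{BK20}, Lu and Wang \cite{LW21} found such a presentation in split ADE type, and Zhang \cite{Z22} did so in split BCFG type. Lu, Wang and Zhang \cite{LWZ23} treated $\widehat{\mathfrak{sl}}_3$ with a nontrivial involution. The sequels \cite{LWZ24,LPWZ25} completed the case where $\I$ is \emph{untwisted} and $\tau$ \emph{fixes the affine node}. More recently, Lu and Pan \cite{LP26} used $\imath$Hopf algebras to extend these current relations to untwisted affinizations of Kac--Moody algebras. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} realized the resulting algebras by topological coideal subalgebras.

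\subsection{Goal}

Up to relabeling the nodes, two classes of quasi-split affine diagrams are left out of these works:
\begin{enumerate}
\item[(i)] the split twisted types $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$;
\item[(ii)] the involutions which move every possible choice of affine node; these occur in types $A_{2n-1}^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$, $E_7^{(1)}$, $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$.
\end{enumerate}
Our goal is to remove both restrictions, by one argument which applies to every pair $(\I,\tau)$.

\subsection{Presentation by currents}
\label{subsec:currents}

Let $(c_{ij})_{i,j\in\I}$ be an affine Cartan matrix of type $X_N^{(\kappa)}$, with $\I=\{0\}\sqcup\I_0$ labeled as in \cite{Da15}. In particular, $\alpha_0$ has coefficient $1$ in the basic imaginary root $\delta$. Write $(\alpha_i,\alpha_j)=d_ic_{ij}$ with $\min d_i=1$, and put
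\[
v_i=v^{d_i},\qquad a_i=(1-v_i^{-2})^{-1}.
\]
Let $\td_i=1$ if $\kappa=1$ or the type is $A_{2n}^{(2)}$, and let $\td_i=d_i$ otherwise. We call $i\in\I_0$ \emph{exceptional} if the type is $A_{2n}^{(2)}$ and $d_i=1$. For $i,j\in\I_0$ and $e=\max(\td_i,\td_j)$, set
\begin{equation}\label{eq:g}
p_{ij}(z,w)=\begin{cases}(w-v^4z)(w+v^{-2}z)&\text{if $i=j$ is exceptional},\\ w^e-v^{(\alpha_i,\alpha_j)}z^e&\text{otherwise},\end{cases}
\qquad g_{ij}(u)=-\frac{p_{ij}(1,u)}{p_{ij}(u,1)}.
\end{equation}
We always expand $g_{ij}(u)^{\pm1}$ as a power series in $u$. Introduce the series
\[
B_i(z)=\sum_{k\in\td_i\Z}B_{i,k}z^k,\qquad
\Theta_i(z)=\sum_{m\in\td_i\N}\Theta_{i,m}z^m,\qquad
\Delta_i(z)=a_i\sum_{k\in\td_i\Z}C^kz^k .
\]

Suppose that $\tau(0)=0$. The \emph{normally ordered product} of the currents is
\begin{equation}\label{eq:wick}
\no{B_{i_1}(z_1)\cdots B_{i_n}(z_n)}
=\sum_M(-1)^{|M|}\prod_{(a,b)\in M}\Big(\Delta_{i_a}(z_az_b)\prod_c g_{i_bi_c}(z_b/z_c)^{-1}\Big)\,Y_1\cdots Y_n .
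\end{equation}
Here $M$ runs over the sets of disjoint pairs $(a,b)$ with $1\le a<b\le n$ and $i_b=\tau i_a$. The index $c$ runs over those $a<c<b$ which are not paired with an index smaller than $a$. We put $Y_a=\Theta_{i_b}(z_b)$ and $Y_b=1$ for $(a,b)\in M$, and $Y_c=B_{i_c}(z_c)$ if $c$ is unpaired. Every coefficient of \eqref{eq:wick} is a finite sum; see \eqref{eq:rec}. We extend the notation linearly, and write $\Sym$ for the sum over all permutations of $z_1,z_2,\dots$.

\begin{mainthm}\label{thm:A}
Let $\I$ be any affine diagram, twisted or not, and let $\tau(0)=0$. The $\Q(v)$-algebra $\tUi$ has a presentation with generators $C^{\pm1}$, $\Theta_{i,0}^{\pm1}$, $\Theta_{i,m}$, $B_{i,k}$ $(i\in\I_0)$ and the following relations:
\begin{gather}
C\text{ is central},\qquad [\Theta_i(z),\Theta_j(w)]=0,\label{R1}\\
\Theta_i(z)B_j(w)=\frac{g_{ij}(z/w)}{g_{\tau i,j}(Czw)}\,B_j(w)\Theta_i(z),\label{R2}\\
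\no{B_i(z)B_j(w)-B_j(w)B_i(z)}=0\qquad(c_{ij}=0),\label{R3}\\
\no{p_{ij}(z,w)B_i(z)B_j(w)+p_{ij}(w,z)B_j(w)B_i(z)}=0\qquad(c_{ij}\ne0).\label{R4}
\end{gather}
If $c_{ij}=-1$, or if $\kappa=1$ and $c_{ij}<0$, then with $n=1-c_{ij}$,
\begin{equation}\label{R5}
\Sym\sum_{s=0}^n(-1)^s\qbinom ns_{v_i}\no{B_i(z_1)\cdots B_i(z_s)B_j(w)B_i(z_{s+1})\cdots B_i(z_n)}=0 .
\end{equation}
If $c_{ij}=-\kappa<-1$, then with $P_\kappa=\sum_{a+b=\kappa-1}v^{a-b}z_1^{-a}z_2^{-b}$ $(a,b\ge0)$,
\begin{multline}\label{R6}
\Sym P_\kappa\,\mathopen{:}\,B_j(w)B_i(z_1)B_i(z_2)-(v^\kappa+v^{-\kappa})B_i(z_1)B_j(w)B_i(z_2)\\
+B_i(z_1)B_i(z_2)B_j(w)\,\mathclose{:}=0 .
\end{multline}
If $i$ is exceptional, then
\begin{equation}\label{R7}
\Sym\big(z_1^{-1}-(v^2+v^4)z_2^{-1}+v^6z_3^{-1}\big)\no{B_i(z_1)B_i(z_2)B_i(z_3)}=0 .
\end{equation}
\end{mainthm}

Thus \eqref{R3}--\eqref{R7} are Drinfeld's relations for the positive currents, normally ordered. The new cases are those with $\kappa>1$. For $\kappa=1$ we claim only a new proof. The main theorem of \cite{LWZ23} is the case $A_2^{(1)}$ with $\tau\neq1$; see Example~\ref{ex:LWZ}.

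\subsection{Arbitrary involutions}

In class (ii) there are real roots $\beta$ with $\beta+\tau\beta\in\Z\delta$. Every translation commuting with $\tau$ fixes such a root, so translations cannot produce a current from its root vector. We therefore treat these roots together with the imaginary ones.

\begin{mainthm}[Proposition~\ref{prop:L}, Theorem~\ref{thm:main}]\label{thm:B}
Let $(\I,\tau)$ be any quasi-split affine Satake diagram, and work over the algebraic closure of $\Q(v)$. There are a subalgebra $\cL^\imath\subset\tUi$, and a subalgebra $\cN^+$ of the quantum affine algebra generated by a space $V$ of real root vectors, with the following properties.
\begin{enumerate}
\item $\cL^\imath$ has an explicit presentation. It is generated by the Cartan part, commuting imaginary root vectors, and finitely many commuting pairs of augmented $q$-Onsager generators.
\item $\tUi\cong\cL^\imath\otimes\cN^+$ as left $\cL^\imath$-modules.
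\item $\tUi$ is presented by $\cL^\imath$ and $V$, subject to the commutation relations \eqref{G1}--\eqref{G2} and the normally ordered relations of $\cN^+$. Relations of degree at most $5$ suffice, and degree at most $4$ suffices if $\tau\ne1$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:A} is deduced from Theorem~\ref{thm:B}. In class (ii) our result is less explicit than Theorem~\ref{thm:A}. The structure constants are given as matrix coefficients of a representation on $V$, and the relations of $\cN^+$ are given as a kernel. Both are defined inside the ordinary quantum affine algebra, but we do not tabulate them. Satake diagrams with black nodes are not treated.

\subsection{The approach}

We identify $\tUi$ with the Borel subalgebra $\bB$ endowed with the $\imath$Hopf product of Chen, Lu, Pan, Ruan and Wang \cite{CLPRW25}, a relative of the star product of Kolb and Yakimov \cite{KY20}. A relative braid operator agrees with Lusztig's operator wherever the latter stays in the positive half. Hence any finite computation with currents can be translated into $\bB$, where the product is governed by the comultiplication. The model for this argument is the $\imath$Hall algebra of a weighted projective line \cite{LR21}, with the degree $\lambda$ below in the role of the rank of a sheaf.

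The use of $\imath$Hopf algebras for current relations is due to \cite{LP26}, which we cite from the account in \cite{ALPV26}. Sums over matchings similar to \eqref{eq:wick} appear, for Chevalley generators, in \cite{CRZ26}.

\subsection{The organization}

Section~\ref{sec:braid} compares the two braid group actions. Section~\ref{sec:root} constructs the root vectors attached to a translation. Theorem~\ref{thm:B} is proved in Section~\ref{sec:Dr}, and Theorem~\ref{thm:A} in Section~\ref{sec:gen}.

\section{Relative braid group action}
\label{sec:braid}

\subsection{Quantum groups}

Let $\F$ be the algebraic closure of $\Q(v)$, and let $\U$ be the quantum affine algebra over $\F$, without degree operator. Denote its positive half by $\f$, the generators of $\f$ by $\theta_i$, and the Cartan elements by $h_\mu$ $(\mu\in\Z\I)$. Thus $h_\mu\theta_j=v^{(\mu,\alpha_j)}\theta_jh_\mu$. Put $\bB=\f\,\F[h]$, where $\F[h]$ is the span of the $h_\mu$. The weight of a homogeneous element $x$ is denoted by $|x|$.

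We use Lusztig's twisted comultiplication $r(x)=\sum x_{(1)}\otimes x_{(2)}$ on $\f$ \cite[1.2]{Lus93}. We take the $x_{(1)}$ and $x_{(2)}$ homogeneous, with no cancellation, and call them the \emph{left} and \emph{right factors} of $x$. The comultiplication of $\U$ sends $x$ to $\sum x_{(1)}h_{|x_{(2)}|}\otimes x_{(2)}$. The symmetric form on $\f$ satisfies $(\theta_i,\theta_j)=\delta_{ij}a_i$ and
\[
(x,yz)=\sum(x_{(1)},y)(x_{(2)},z),\qquad (x,\theta_jy)=a_j({}_jr(x),y),\qquad (x,y\theta_j)=a_j(r_j(x),y).
\]
It is positive definite over $\Q(v)$, ordered by $v\gg0$ \cite[14.2.3]{Lus93}. So it is nondegenerate on every graded subspace defined over $\Q(v)$.

Let $W$ be the Weyl group, and write $T_w$ for Lusztig's automorphism $T'_{w,-1}$ of $\U$. We need the following facts \cite[38.1.6, 38.2.1, 40.1.2]{Lus93}, \cite{Ki17}.
\begin{enumerate}
\item[(T1)] $T_j$ maps $\f\cap T_j^{-1}\f=\ker r_j$ isometrically onto $\ker{}_jr$.
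\item[(T2)] If $l(ww')=l(w)+l(w')$ and $x,T_{ww'}x\in\f$, then $T_{w'}x\in\f$.
\item[(T3)] If $w\alpha_j>0$, then $T_w\theta_j\in\f$.
\end{enumerate}

\subsection{The $\imath$quantum group}

The Drinfeld double $\tU$ has generators $E_i,F_i,K_i^{\pm1},K_i'^{\pm1}$. Conjugation by $K_i$ multiplies $E_j$ by $v^{(\alpha_i,\alpha_j)}$ and $F_j$ by the inverse scalar, and $K_i'$ acts inversely to $K_i$. The $E_i$ and the $F_i$ satisfy the quantum Serre relations, and $[E_i,F_j]=\delta_{ij}(K_i-K_i')/(v_i-v_i^{-1})$. Let $x\mapsto x^-$ be the homomorphism $\f\to\tU$ with $\theta_i\mapsto F_i$. Then
\begin{equation}\label{eq:EF}
x^-E_j=E_jx^-+\frac{r_j(x)^-K_j'-K_j\,{}_jr(x)^-}{v_j-v_j^{-1}} .
\end{equation}
The algebra $\tUi\subset\tU$ is generated by
\[
B_i=F_i+E_{\tau i}K_i',\qquad k_i^{\pm1}=(K_iK'_{\tau i})^{\pm1}\qquad(i\in\I).
\]
Let $\tU^{\imath0}$ be the subalgebra generated by the $k_i^{\pm1}$.

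The involution $\tau$ acts on $\U$. Following \cite{CLPRW25}, let $\bB^\imath$ be the space $\bB$ with the associative product determined by
\begin{equation}\label{eq:star}
\begin{gathered}
x*y=\sum(x_{(1)},\tau y_{(2)})\,x_{(2)}y_{(1)}h_{|y_{(2)}|},\\
h_\mu*x=h_\mu x=v^{(\mu-\tau\mu,|x|)}x*h_\mu,\qquad h_\mu*h_\nu=v^{(\mu,\tau\nu)}h_{\mu+\nu},
\end{gathered}
\end{equation}
for $x,y\in\f$. It is the $\imath$Hopf product for the Hopf pairing $(xh_\mu,yh_\nu)\mapsto v^{(\mu,\tau\nu)}(x,\tau y)$. The algebra $\bB^\imath$ is $\Z\I$-graded, with $\theta_i$ in degree $\alpha_i$ and $h_\mu$ in degree $\mu+\tau\mu$.

We have $\tU=\sum_jE_j\tU\oplus\bigoplus_{\mu,\nu}K_\mu K_\nu'\f^-$. Let $\pi:\tU\to\tU^{\imath0}\f^-$ be the projection onto the summands with $\nu=\tau\mu$. Let $\phi:\tU^{\imath0}\to(\F[h],*)$ be the algebra isomorphism with $\phi(k_i)=-v_ih_{\tau i}$. We identify $\tU^{\imath0}\f^-$ with $\bB$ by $kx^-\mapsto\phi(k)x$. The next isomorphism is that of \cite[Theorem B]{CLPRW25}, up to normalization. We need its description by $\pi$.

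\begin{proposition}\label{prop:pi}
The map $\pi$ restricts to an algebra isomorphism $\tUi\to\bB^\imath$, defined over $\Q(v)$, which sends $B_i\mapsto\theta_i$.
\end{proposition}

\begin{proof}
By \eqref{eq:EF}, modulo $\sum E_j\tU$ we have
\begin{equation}\label{eq:xB}
x^-B_i\equiv(x\theta_i)^-+\frac{r_{\tau i}(x)^-K'_{\tau i}K_i'-K_{\tau i}\,{}_{\tau i}r(x)^-K_i'}{v_i-v_i^{-1}} .
\end{equation}
Hence $\tUi\subset\sum E_j\tU+\sum_{\nu\in\N\I}K'_\nu\tU^{\imath0}\f^-$, and the terms with $\nu\ne0$ never contribute to $\pi$ after right multiplication by $\tUi$. Under our identification, $\pi$ sends the right side of \eqref{eq:xB} to
\[
x\theta_i+a_i\,{}_{\tau i}r(x)h_i=x*\theta_i .
\]
Therefore $\pi(kB_{i_1}\cdots B_{i_n})=\phi(k)*\theta_{i_1}*\cdots*\theta_{i_n}$ for $k\in\tU^{\imath0}$. The pairs $k_i,B_j$ and $h_{\tau i},\theta_j$ obey the same commutation rule, so $\pi|_{\tUi}$ is multiplicative.

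By the Letzter--Kolb basis theorem (\cite{Ko14}; cf. \cite[\S2.2]{LWZ23}), the monomials $B_{i_1}\cdots B_{i_n}$ corresponding to a monomial basis of $\f$ form a $\tU^{\imath0}$-basis of $\tUi$. Their images are the monomials $\theta_{i_1}\cdots\theta_{i_n}$ plus shorter terms. So $\pi|_{\tUi}$ is bijective.
\end{proof}

From now on we identify $\tUi$ with $\bB^\imath$.

\subsection{Relative braid group operators}

Let $J$ be a $\tau$-orbit of finite type, and let $w_J$ be the longest element of its Weyl group. Let $\f_J$ be generated by the $\theta_j$ with $j\in J$, and put $\bB_J=\f_J\F[h]$.

\begin{theorem}\label{thm:braid}
There is an automorphism $\TT_J$ of $\bB^\imath$ such that
\begin{enumerate}
\item $\TT_J(\bB_J)\subset\bB_J$, and $\TT_J(h_\mu)$ is a nonzero multiple of $h_{w_J\mu}$;
\item $\TT_J(x)=T_{w_J}(x)$ whenever $x$ and $T_{w_J}(x)$ both lie in $\f$.
\end{enumerate}
\end{theorem}

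For $x=\theta_j$, part (2) is \cite[Theorem C]{CLPRW25}; see also the sequel to that paper on dual canonical bases. We give a proof for general $x$ in our setting.

\begin{proof}
By \cite[Theorem A]{Z23}, which extends \cite{WZ23,LWZ23}, there is an automorphism $\TT$ of $\tUi$ with
\begin{equation}\label{eq:conj}
\TT(b)\,\Upsilon=\Upsilon\,\mathscr T(b)\qquad(b\in\tUi).
\end{equation}
Here $\Upsilon$ is the rank one quasi $K$-matrix. It is a series in the $E_j$ $(j\in J)$ with constant term $1$, and it commutes with $\tU^{\imath0}$. The automorphism $\mathscr T$ of $\tU$ is a rescaled lift of $T_{w_J}$, with the following properties.
\begin{itemize}
\item It preserves the subalgebra generated by $E_j,F_j,K_j^{\pm1},K_j'^{\pm1}$ for $j\in J$.
\item It sends $K_\mu$ and $K_\mu'$ to multiples of $K_{w_J\mu}$ and $K'_{w_J\mu}$.
\item For $j\notin J$, it sends $E_j$ and $F_j$ to polynomials in the $E$'s and in the $F$'s, respectively, with indices in $J\cup\{j\}$.
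\item For some character $\zeta$ of $\Z\I$, we have $\mathscr T(x^-)=\zeta(|x|)(T_{w_J}x)^-$ for all homogeneous $x$ as in (2); cf. \cite[37.2.4]{Lus93}.
\end{itemize}
Since $\pi$ kills $\sum E_j\tU$, we get $\pi(\TT b)=\pi(\mathscr T(b)\Upsilon^{-1})$, and only finitely many terms of $\Upsilon^{-1}$ contribute. This gives (1) for $\TT$.

\emph{Step 1.} Let $\tU_J$ be generated by the Cartan part and the $E_j,F_j$ with $j\in J$. Let $P=\tU_J\f^-$, so that $\tU=P\oplus\sum_{j\notin J}\tU_JE_j\tU$. Grade the algebra $P$ by giving $K_j'$ degree $1$ and $K_j$ degree $-1$ for $j\notin J$, and all other generators degree $0$. Put
\[
\cZ=P_{>0}+\sum_{j\notin J}\tU_JE_j\tU .
\]
This space is killed by $\pi$ and preserved by $\mathscr T$. By \eqref{eq:EF}, it is stable under right multiplication by $\tUi$ and by the $E_j$ with $j\in J$.

\emph{Step 2.} Let $\f^J=\bigcap_{j\in J}\ker r_j$. It is a subalgebra which contains the $\theta_j$ for $j\notin J$ and is stable under all ${}_ir$. Let $\tUi_J$ be generated by $\tU^{\imath0}$ and the $B_j$ with $j\in J$. We claim that
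\begin{equation}\label{eq:C}
\tUi\subset\tUi_J(\f^J)^-+\cZ .
\end{equation}
It suffices to show that the right side is stable under right multiplication by each $B_j$. Let $y\in\f^J$ be homogeneous. For $j\in J$, put $c=v^{-(\alpha_j,|y|)}$. Then \eqref{eq:EF} gives
\[
y^-B_j=c\,B_jy^-+(y\theta_j-c\,\theta_jy)^--\frac{K_{\tau j}\,{}_{\tau j}r(y)^-K_j'}{v_j-v_j^{-1}},
\]
and $y\theta_j-c\,\theta_jy\in\f^J$. For $j\notin J$ and $b\in\tUi_J$, it gives
\[
b\,y^-B_j\equiv b\,(y\theta_j)^--\frac{b\,K_{\tau j}\,{}_{\tau j}r(y)^-K_j'}{v_j-v_j^{-1}}\pmod{\cZ}.
\]
This proves \eqref{eq:C}.

\emph{Step 3.} The multiplication map $\f_J\otimes\f^J\to\f$ is injective. Indeed, take linearly independent homogeneous $u_s\in\f_J$ and nonzero homogeneous $y_s\in\f^J$, and let $\nu$ be maximal among the $|u_s|$. No $y_s$ has a right factor of nonzero weight in $\N J$. So the part of $r(\sum u_sy_s)$ with right factor of weight $\nu$ is $\sum_{|u_s|=\nu}v^{(\nu,|y_s|)}y_s\otimes u_s\neq0$.

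\emph{Step 4.} Let $x\ne0$ be homogeneous as in (2), and put $y=T_{w_J}x$. By (T1) and (T2), we have $x\in\f^J$ and ${}_jr(y)=0$ for all $j\in J$. Let $b\in\tUi$ satisfy $\pi(b)=x^-$. By \eqref{eq:C},
\[
b\equiv\sum_s b_sy_s^-\pmod\cZ
\]
with $b_s\in\tUi_J$ and linearly independent $y_s\in\f^J$, where we may take $y_1=x$. Applying $\pi$ gives $x^-=\sum\pi(b_s)y_s^-$. Step 3 and Proposition~\ref{prop:pi} force $b_1=1$ and $b_s=0$ for $s>1$. So $b\in x^-+\cZ$, and Step 1 gives
\[
\pi(\TT b)=\zeta(|x|)\,\pi(y^-\Upsilon^{-1}).
\]
The space $\bigcap_{j\in J}\ker{}_jr$ contains $y$ and is stable under all $r_i$. By \eqref{eq:EF}, we obtain
\[
y^-\Upsilon^{-1}\in y^-+\sum_{\nu>0}\f^-K'_\nu\pmod{\textstyle\sum E_j\tU}.
\]
Thus $\pi(\TT b)=\zeta(|x|)y^-$. Define $\TT_J$ by precomposing $\TT$ with the automorphism which acts by $\zeta^{-1}$ on the graded components of $\bB^\imath$.
\end{proof}

\section{Constructions of root vectors}
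\label{sec:root}

The involution $\tau$ plays no role in this section.

\subsection{The decomposition attached to a translation}

Let $\lambda:\Z\I\to\Z$ be linear with $\lambda(\delta)=0$. We call $\lambda(|x|)$ the \emph{degree} of $x$. Choose $d>0$ such that $t:\mu\mapsto\mu+d\lambda(\mu)\delta$ belongs to $W$, and put $T=T_t$.

A reduced word for $t$ extends periodically to a reduced word $(j_k)_{k\in\Z}$. The root vectors $T_{j_1}\cdots T_{j_{k-1}}\theta_{j_k}$, for $k\ge1$, correspond to the positive real roots of positive degree. Their ordered monomials form a basis of a subalgebra $\f_>$. In the same way, the vectors $T_{j_0}^{-1}T_{j_{-1}}^{-1}\cdots T_{j_{k+1}}^{-1}\theta_{j_k}$, for $k\le0$, give a subalgebra $\f_<$ attached to the positive roots of negative degree. Put
\[
\f_0=\{x\in\f\mid T^nx\in\f\text{ for all }n\in\Z\},\qquad\f_\ge=\f_>\f_0 .
\]
Elements of $\f_0$ have degree $0$, since $t^n|x|\in\N\I$ for all $n$. It is known that multiplication is a bijection
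\begin{equation}\label{eq:PBW}
\f_>\otimes\f_0\otimes\f_<\longrightarrow\f,\qquad\text{and}\qquad(xyz,x'y'z')=(x,x')(y,y')(z,z').
\end{equation}
The formula and the injectivity are in \cite[38.2, 40.2]{Lus93}. Surjectivity follows from the tensor decomposition of $\f$ along a Weyl group element \cite{Ki17,Ta17}, applied to $t^n$ and $t^{2n}$ for large $n$.

\begin{lemma}\label{lem:slope}
\begin{enumerate}
\item $\f_\ge$ consists of the elements whose right factors all have degree $\geq0$, and $\f_0$ is its degree $0$ part. Likewise, $\f_>$ consists of the elements whose right factors of nonzero weight all have degree $>0$.
\item These three spaces are subalgebras which depend only on $\lambda$. We have $r(\f_\ge)\subset\f\otimes\f_\ge$ and $r(\f_>)\subset\f\otimes\f_>$.
\item Multiplication $\f_0\otimes\f_>\to\f_\ge$ is bijective.
\item $T\f_0=\f_0$, $T\f_>\subset\f_>$, and $T$ preserves the form on $\f_\ge$.
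\end{enumerate}
\end{lemma}

\begin{proof}
Use the superscript $+$ for the part of nonzero weight. By \eqref{eq:PBW}, the orthogonal complement of $\f_\ge$ is $\f_>\f_0\f_<^+$. This is the left ideal generated by the weight spaces of negative degree, which gives the description of $\f_\ge$.

Symmetrically, $\f_0\f_<$ consists of the elements without left factors of positive degree, so it is a subalgebra. Hence $\f_>^\perp=\f_>(\f_0\f_<)^+$ is the left ideal generated by the nonzero weight spaces of degree $\le0$. This proves (1).

Part (2) follows because $r$ is multiplicative and coassociative. The map in (3) is injective by the argument in Step 3 of the proof of Theorem~\ref{thm:braid}, so it is bijective by dimension. Part (4) follows from the definitions, (T1) and (T2).
\end{proof}

Define the following subalgebras of $\U$:
\[
\cL=\f_0\F[h],\qquad\cN^+=\bigcup_{n\ge0}T^{-n}\f_>,\qquad\cN=\cL\,\cN^+\cong\cL\otimes\cN^+ .
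\]
The form extends uniquely to a $T$-invariant form on $\f_0\cN^+$. Let $V$ be the degree $1$ part of $\cN^+$. Its weight spaces are one-dimensional, and are indexed by the real roots of degree $1$. Those indexed by positive roots span $V\cap\f$.

\subsection{Drinfeld generators}
\label{subsec:Dr}

Let $\rho$ be the functional with $\rho(\delta)=0$ and $\rho(\alpha_i)=1$ for $i\in\I_0$, and take $\lambda=\rho$. We recall what we need from \cite{Be94} and \cite[\S\S2--4, 6, 9]{Da15}. The braid operators used there differ from $T_j^{-1}$ only by signs on weight spaces.

There are elements $x_{i,k}$ $(k\in\td_i\Z)$ of weight $\alpha_i+k\delta$, with $x_{i,0}=\theta_i$, and elements $H_{i,m}$ $(m\in\td_i\Z_{>0})$ of weight $m\delta$. Put
\[
x_i(z)=\sum_kx_{i,k}z^k,\qquad A_i(z)=(v_i-v_i^{-1})\sum_mH_{i,m}z^m,\qquad\psi_i(z)=\sum_m\psi_{i,m}z^m=\exp A_i(z).
\]
\begin{enumerate}
\item[(D1)] The $x_{i,k}$ form a basis of $V$, and $\f_0$ is the polynomial algebra on the $H_{i,m}$.
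\item[(D2)] $[H_{i,m},x_{j,l}]=b_{ijm}x_{j,l+m}$, where $g_{ij}(u)=v^{(\alpha_i,\alpha_j)}\exp\big((v_i-v_i^{-1})\sum_mb_{ijm}u^m\big)$. Moreover $r_i(x_{i,m})=\psi_{i,m}$ for $m\geq0$. The last identity is the Drinfeld relation between $x_{i,m}$ and $F_i$, read through \cite[3.1.6]{Lus93}.
\item[(D3)] There is an automorphism $\mathsf t_i$ which sends $x_{i,k}\mapsto x_{i,k+\td_i}$ and fixes the other $x_{j,l}$ and all $H_{j,m}$. Up to signs, it is the braid operator of a fundamental translation in the extended affine Weyl group. It preserves the form, by (T1) and (T2). After replacing $d$ by a multiple, $T=\prod_i\mathsf t_i^{d/\td_i}$.
\item[(D4)] The subalgebra generated by all $x_{i,k}$ is defined by the relations \eqref{R3}--\eqref{R7}, with $x$ in place of $B$ and without colons.
\item[(D5)] The subalgebra $\cA$ generated by the $x_{i,k}$ with $k\ge0$ is defined by homogeneous relations of length at most $m_0=\max\{3,\,2-c_{ij}\mid i,j\in\I_0\}$.
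\end{enumerate}
Statements (D4) and (D5) come from Theorem 9.4 and Corollary 6.4 of the arXiv version of \cite{Da15}. The relation \eqref{R6} is Damiani's $(S2)$ in type $A_{2n}^{(2)}$. In the other twisted types it is a nonzero multiple of her $(T2)$ or $(T3)$, modulo \eqref{R4} for $i=j$.

We have $\cA=\f_>$. Indeed, $\cA\subset\f_>$ by (D1). At $v=1$ the generators of $\cA$ become generators of the Lie algebra spanned by the positive root spaces of positive degree. So $\cA$ is at least as large as $\f_>$ in every weight.

\subsection{The relations of $\cN^+$}

Let $\overline\Phi$ be the finite root system formed by the real roots modulo $\delta$. Let $\Ten(V)$ be the tensor algebra of $V$.

\begin{proposition}\label{prop:N}
Suppose that $\lambda$ takes only the values $0$ and $1$ on some base of $\overline\Phi$. Then $\Ten(V)\to\cN^+$ is surjective, and its kernel is generated in degrees at most $m_0$.
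\end{proposition}

\begin{proof}
If $\lambda(\alpha_j)>0$, then $t$ has a reduced word beginning with $j$. Its cyclic shift is a reduced word for $s_jts_j$. Comparing root vectors, we see that $T_j$ maps the algebra $\cN^+$ for $\lambda\circ s_j$ onto the one for $\lambda$, and preserves degrees. So we may replace $\lambda$ by any $W$-conjugate. We assume that $\lambda(\alpha_i)\in\{0,1\}$ for $i\in\I_0$.

Let $\f_>$ and $\f_0$ now refer to $\lambda$, and grade $\cA$ by $\lambda$. A root with $\lambda>0$ has $\rho>0$, and a root with $\rho>0$ has $\lambda\ge0$. By Lemma~\ref{lem:slope}, $\f_>\subset\cA\subset\f_\ge$, and so $\cA_0\subset\f_0$. The multiplication maps from $\f_>\otimes\cA_0$ and from $\cA_0\otimes\f_>$ to $\cA$ are therefore injective. They are bijective by a comparison of PBW characters.

Put $V^+=V\cap\f$. We get $\cA_1=V^+\otimes\cA_0=\cA_0\otimes V^+$. Hence the tensor algebra of the $\cA_0$-bimodule $\cA_1$ is $\Ten(V^+)\otimes\cA_0$. By (D5), it maps onto $\cA=\f_>\otimes\cA_0$, with kernel generated in degrees at most $m_0$.

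It follows that $\Ten(V^+)\to\f_>$ is onto. If $I$ is its kernel, then the ideal $I\otimes\cA_0$ is generated by the $\cA_0$-bimodules $I_m\otimes\cA_0$ with $m\le m_0$. So $I$ is generated by these $I_m$. Now apply $T^{-n}$ and take the union over $n$.
\end{proof}

\section{A Drinfeld type presentation}
\label{sec:Dr}

In this section $\tau$ is arbitrary. Fix a $\tau$-invariant $\lambda$ which satisfies the hypothesis of Proposition~\ref{prop:N}, and which vanishes on a real root $\beta$ only if $\beta+\tau\beta\in\Z\delta$.

Such a $\lambda$ exists. Take a generic $\tau$-invariant real functional $\lambda'$ with $\lambda'(\delta)=0$, and a base of $\overline\Phi$ on which $\lambda'\ge0$. Let $\lambda$ be $1$ or $0$ on a simple root according as $\lambda'$ is positive or zero there. The base is unique up to reflections in roots killed by $\lambda'$, and these reflections fix $\lambda$. Hence $\lambda$ is $\tau$-invariant.

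The involution $\tau$ commutes with $t$ and $T$. By Lemma~\ref{lem:slope}, it preserves $\f_0$, $\f_>$ and $V$.

\subsection{The degree zero part}

The real roots of degree $0$ form an orthogonal union of $n_0\geq0$ irreducible affine root systems. On each of them, $\tau$ permutes the simple roots and acts by $-1$ modulo $\delta$. So each is of type $A_1^{(1)}$, with simple roots $\gamma_s$ and $\tau\gamma_s$ $(1\le s\le n_0)$. By \eqref{eq:PBW}, the character of $\f_0$ is $\prod(1-e^\beta)^{-\operatorname{mult}\beta}$, taken over the positive roots of degree $0$. In particular, $\f_0$ is one-dimensional in weight $\gamma_s$. Choose $e_s$ of this weight with
\[
(e_s,e_s)=(1-q_s^{-2})^{-1},\qquad q_s=v^{(\gamma_s,\gamma_s)/2}.
\]

Let $r_0$ be the component of $r|_{\f_0}$ in which both factors have degree $0$. By Lemma~\ref{lem:slope} and coassociativity, it takes values in $\f_0\otimes\f_0$. It is multiplicative, and adjoint to the product of $\f_0$. Let $\fp\subset\f_0$ be the space of $r_0$-primitive elements. It is the orthogonal complement of $(\f_0^+)^2$ in $\f_0^+$, so it generates $\f_0$. It contains all $e_s$ and $\tau e_s$. Let $\fz$ be their orthogonal complement in $\fp$.

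\begin{proposition}\label{prop:L}
The weights of $\fz$ lie in $\N\delta$, and $\cL$ is a subalgebra $\cL^\imath$ of $\bB^\imath$. It is generated by the $h_\mu$, the space $\fz$, and the $e_s,\tau e_s$. The following relations are defining:
\begin{enumerate}
\item $h_0=1$, $h_\mu*h_\nu=v^{(\mu,\tau\nu)}h_{\mu+\nu}$, and $h_\mu*y=v^{(\mu-\tau\mu,|y|)}y*h_\mu$ for $y\in\fp$;
\item $\fz$ is central, and $e_s,\tau e_s$ commute with $e_{s'},\tau e_{s'}$ for $s\ne s'$;
\item for $e\in\{e_s,\tau e_s\}$ and $q=q_s$,
\[
\sum_{b=0}^3(-1)^b\qbinom3b_qe^{*(3-b)}*\tau e*e^{*b}=q^2(q^4-1)[3]_q\big(h_{\tau|e|}*e*e-e*e*h_{|e|}\big).
\]
\end{enumerate}
\end{proposition}

The relations (3) are those of the augmented $q$-Onsager algebra; cf. \cite{BB13}.

\begin{proof}
We first describe $\f_0$, by an argument of Sevenhant and Van den Bergh \cite{SV01}. Let $y,y'\in\fp$ be nonzero, homogeneous, orthogonal, and defined over $\Q(v)$. The Gram matrix of $yy'$ and $y'y$ is
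\[
(y,y)(y',y')\begin{pmatrix}1&v^c\\v^c&1\end{pmatrix},\qquad c=(|y|,|y'|).
\]
Positivity gives $c\le0$, and it gives $yy'=y'y$ if $c=0$. So a weight $\mu$ of $\fz$ satisfies $(\mu,\gamma_s)\le0$ and $(\mu,\tau\gamma_s)\le0$. These two numbers add up to $0$, so both vanish. As $\mu$ lies in the span of $\delta$ and the $\gamma_s$, we get $\mu\in\N\delta$.

Hence $\fz$ is central in $\f_0$, and generators with different $s$ commute. On words in $e_s$ and $\tau e_s$, the form is Lusztig's form of type $A_1^{(1)}$. By positivity, these two elements satisfy the Serre relations of that type. We obtain a surjection onto $\f_0$ from the tensor product of the symmetric algebra $S(\fz)$ and $n_0$ positive halves of type $A_1^{(1)}$. It preserves nondegenerate forms, so it is an isomorphism.

For $x,y\in\f_0$, the factors $x_{(1)}$ have degree $\le0$ and the factors $y_{(2)}$ have degree $\ge0$. So only $r_0$ contributes to \eqref{eq:star}, and $\cL$ is closed under $*$. For $y,y'\in\fp$ we get
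\[
y*y'=yy'+(y,\tau y')h_{|y'|},
\]
which gives (2). With $\{n\}=1+q^2+\dots+q^{2n-2}$, formula \eqref{eq:star} also gives
\[
e^{*a}*\tau e*e^{*b}=e^a(\tau e)e^b+\frac{\{a\}q^{2a-2}\,h_{\tau|e|}e^{a+b-1}+\{b\}q^{-2a}\,e^{a+b-1}h_{|e|}}{1-q^{-2}} .
\]
Summing over $a+b=3$ yields (3).

Finally, filter by the height of the weight in $\f_0$. The leading terms of (2) and (3) are the defining relations of $\f_0$. So the algebra defined by (1)--(3) is spanned over $\F[h]$ by the lifts of a monomial basis of $\f_0$. By \eqref{eq:star}, their images form an $\F[h]$-basis of $\cL$.
\end{proof}

If $\lambda=0$, then $\I$ is of type $A_1^{(1)}$ with $\tau\neq1$. In that case $V=0$ and $\cL^\imath=\tUi$, and nothing remains to be proved. We assume from now on that $\lambda\ne0$. Then every $\tau$-orbit is of finite type.

\subsection{The definition}

For homogeneous $y\in\fp$ and $x\in V$, put
\[
\ad_yx=yx-v^{(|y|,|x|)}xy .
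\]
This element lies in $V$. To see it, we may apply a power of $T$ and assume $x\in\f$. In $r(\ad_yx)$, the only terms whose right factor has degree $0$ and nonzero weight are two multiples of $x\otimes y$, and they cancel. So Lemma~\ref{lem:slope}(1) applies. Let $\ad_y^*$ be the adjoint of $\ad_y$ on $V$.

For homogeneous $x,x'\in V$, define the \emph{contraction} $\langle x,x'\rangle\in\cL$ by
\begin{equation}\label{eq:contr}
\langle x,x'\rangle=\ell\,h_{\tau|x|},\quad\text{where }\ell\in\f_0\text{ and }(\ell,\ell')=(x',\ell'\,\tau x)\text{ for all }\ell'\in\f_0 .
\end{equation}
For $\ell'=y_1\cdots y_m$ with $y_a\in\fp$, the last pairing equals $(x',\ad_{y_1}\cdots\ad_{y_m}\tau x)$. So the contraction is a matrix coefficient of the action on $V$. All of these operations are compatible with $T$.

We have $V\cL=\cL V\cong\cL\otimes V$. Thus elements of $\cL$ can be moved to the left past elements of $V$, in a unique way. For $x,x_1,\dots,x_n\in V$, we use this to define
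\[
\partial_x(x_1\otimes\cdots\otimes x_n)=\sum_{a=1}^nx_1\cdots x_{a-1}\langle x,x_a\rangle x_{a+1}\cdots x_n\in\cL\otimes V^{\otimes(n-1)} .
\]
Consider the algebra freely generated by $\cL^\imath$ and symbols $B(x)$, linear in $x\in V$. Define the \emph{normal ordering} map from $\cL\otimes\Ten(V)$ to this algebra recursively by
\begin{equation}\label{eq:no}
\no{1}=1,\qquad\no{\ell\otimes u}=\ell\,\no{u},\qquad\no{x\otimes u}=B(x)\no{u}-\no{\partial_xu},
\end{equation}
where $\ell\in\cL$, $x\in V$ and $u\in\Ten(V)$.

Let $\mathcal R$ be any set of homogeneous generators of the kernel of $\Ten(V)\to\cN^+$. By Proposition~\ref{prop:N}, we may take $\mathcal R$ in degrees at most $m_0$. We have $m_0\le5$ always, and $m_0\le4$ if $\tau\neq1$.

\begin{definition}\label{def:Dr}
The algebra $\tUD$ is generated by $\cL^\imath$ and the $B(x)$. For homogeneous $x\in V$ and $y\in\fp$, and for $u\in\mathcal R$, the relations are
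\begin{gather}
h_\mu B(x)=v^{(\mu-\tau\mu,|x|)}B(x)h_\mu,\label{G1}\\
yB(x)-v^{(|y|,|x|)}B(x)y=B(\ad_yx)-v^{(|y|,\tau|y|)}h_{|y|}B(\ad^*_{\tau y}x),\label{G2}\\
\no{u}=0 .\label{G3}
\end{gather}
\end{definition}

\subsection{Multiplication formulas}

Let $\mathrm{pr}:\cL\otimes\Ten(V)\to\cN$ be the multiplication map.

\begin{lemma}\label{lem:mult}
Let $x\in V\cap\f$ be homogeneous. The following identities hold in $\bB^\imath$.
\begin{enumerate}
\item $\ell*u=\ell u$, for $\ell\in\cL$ and $u\in\f_>$.
\item $x*\mathrm{pr}(u)=x\,\mathrm{pr}(u)+\mathrm{pr}(\partial_xu)$, for $u\in\Ten(V\cap\f)$.
\item If $y\in\fp$ is homogeneous and $|x|$ has greater height than $|y|$, then
\[
y*x-v^{(|y|,|x|)}x*y=\ad_yx-v^{(|y|,\tau|y|)}h_{|y|}*\ad^*_{\tau y}x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:slope} to \eqref{eq:star}.

(1) We may assume $\ell\in\f_0$. Its left factors have degree $\le0$, and the right factors of $u$ of nonzero weight have positive degree. So only the term $\ell u$ survives.

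(2) Put $w=\mathrm{pr}(u)\in\f_>$. Apart from $x\otimes1$, every term of $r(x)$ has left factor of degree $\le0$. Therefore
\[
x*w=xw+\sum(\tau x,w_{(2)})\,w_{(1)}h_{|w_{(2)}|} .
\]
The last sum involves only the terms of the comultiplication of $w$ whose right factor has degree $1$. If $w=x_1\cdots x_n$, then in such a term exactly one $x_a$ has a nontrivial right factor. So it suffices to treat $w=x'\in V\cap\f$.

The element $\ell=\sum(\tau x,x'_{(2)})x'_{(1)}$ has degree $0$. By coassociativity, a right factor of $\ell$ of degree $c$ gives a right factor of $x'$ of degree $c+1$ and nonzero weight. Hence $c\ge0$, and so $\ell\in\f_0$. Clearly $(\ell,\ell')=(x',\ell'\,\tau x)$, so $\ell h_{\tau|x|}=\langle x,x'\rangle$.

(3) In $x*y$, a right factor of $y$ of positive degree could only be paired with $x_{(1)}=x$. This is excluded by the heights. Since $y$ is $r_0$-primitive,
\[
x*y=xy+x''h_{|y|},\qquad x''=\sum(x_{(1)},\tau y)\,x_{(2)}\in V\cap\f .
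\]
For $x_1\in V\cap\f$ we have $(x,x_1\,\tau y)=0$. Hence $(x'',x_1)=(x,\tau y\,x_1)=(x,\ad_{\tau y}x_1)$. The weight $|x|-\tau|y|$ has positive height, so $x''=\ad^*_{\tau y}x$. Now use $y*x=yx$ and $v^{(|y|,|x|)}x''h_{|y|}=v^{(|y|,\tau|y|)}h_{|y|}x''$.
\end{proof}

Since $t$ commutes with $\tau$, its descent set is $\tau$-stable. By induction on the length, $t=w_{J_1}\cdots w_{J_m}$ for some $\tau$-orbits $J_a$, with the lengths adding up. Put $\TT=\TT_{J_1}\cdots\TT_{J_m}$.

\begin{lemma}\label{lem:T}
The maps $\TT$ and $T$ agree on $\F[h]\,\f_\ge$.
\end{lemma}

\begin{proof}
They agree on $\f_\ge$ by (T2) and Theorem~\ref{thm:braid}. Moreover, $\TT h_\mu=\eta(\mu)h_{t\mu}$ for a character $\eta$. It remains to show that $\eta=1$.

Let $x\in V\cap\f$ be a root vector. By Lemma~\ref{lem:mult}(2), $x*\tau x=x\,\tau x+(x,x)h_{\tau|x|}$. Apply $\TT$, and compare with the same identity for $Tx$. Since $(Tx,Tx)=(x,x)\ne0$, we get $\eta(\tau|x|)=1$.

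Thus $\eta$ is trivial on the positive real roots of degree $1$. It is then trivial on $d\delta$, and so on all weights of $V$. By Proposition~\ref{prop:N}, it is trivial on all roots of nonzero degree. As $\overline\Phi$ is irreducible, a real root $\gamma$ of degree $0$ is non-orthogonal to some root $\beta$ of nonzero degree. One of $\beta\pm\gamma$ is then a root, so $\eta(\gamma)=1$.
\end{proof}

By Lemma~\ref{lem:T}, the formula
\[
\Xi(a)=\TT^{-n}(T^na)\qquad(n\gg0)
\]
defines an injective linear map $\Xi:\cN\to\tUi$. It is the identity on $\F[h]\f_\ge$, and $\Xi\,T=\TT\,\Xi$.

\subsection{The isomorphism}

\begin{theorem}\label{thm:main}
The map $\Xi$ is bijective, and $\Xi(\ell u)=\ell*\Xi(u)$ for $\ell\in\cL$ and $u\in\cN^+$. There is an algebra isomorphism $\Phi:\tUD\to\tUi$ which is the identity on $\cL^\imath$ and sends $B(x)\mapsto\Xi(x)$.
\end{theorem}

\begin{proof}
Any finitely many elements of $V$ are moved by a large power of $T$ into $\f$, with arbitrarily large heights. The weights in $\f_0$ are unchanged. So Lemma~\ref{lem:mult} and Lemma~\ref{lem:T} give, for all $\ell\in\cL$, $x\in V$ and $u\in\Ten(V)$,
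\begin{equation}\label{eq:Xi}
\ell*\Xi(\mathrm{pr}\,u)=\Xi(\ell\,\mathrm{pr}\,u),\qquad
\Xi(x)*\Xi(\mathrm{pr}\,u)=\Xi\big(\mathrm{pr}(x\otimes u+\partial_xu)\big).
\end{equation}
In the same way, the $\Xi(x)$ satisfy \eqref{G1} and \eqref{G2}. By \eqref{eq:Xi} and induction on the degree, substituting $\Xi(x)$ for $B(x)$ sends $\no{u}$ to $\Xi(\mathrm{pr}\,u)$. Hence \eqref{G3} holds, and $\Phi$ is a homomorphism whose image contains $\mathcal M=\Xi(\cN)$.

\emph{Surjectivity.} By \eqref{G1}, \eqref{G2} and Proposition~\ref{prop:L}, we have $\Xi(V)*\cL\subset\cL*\Xi(V)$. Together with \eqref{eq:Xi}, this shows that $\mathcal M$ is stable under left multiplication by $\cL$ and $\Xi(V)$. So $\mathcal M$ is the image of $\Phi$, and hence a subalgebra. It is stable under $\TT^{\pm1}$, and it contains $\F[h]$ and $\f_\ge$. We must show that it contains each $\theta_i$.

If $\lambda(\alpha_i)\ge0$, then $\theta_i\in\f_\ge$. Otherwise $t\alpha_i<0$. Split the chosen factorization of $t$ as $t=w_1w_Jw_2$, where $w_2\alpha_i>0$ and $w_Jw_2\alpha_i<0$. Split $\TT=\TT_1\TT_J\TT_2$ accordingly. Then $w_2\alpha_i\in\N J$. By (T2), (T3) and Theorem~\ref{thm:braid},
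\[
\TT_2\theta_i=T_{w_2}\theta_i\in\f_J,\qquad\text{and so}\qquad\TT\theta_i\in\TT_1(\bB_J).
\]
Under $*$, the algebra $\bB_J$ is generated by $\F[h]$ and the $\theta_j$ with $j\in J$. For such $j$, the element $\TT_1\theta_j=T_{w_1}\theta_j$ is a root vector for some reduced word of $t$, so it lies in $\f_>$. Hence $\TT\theta_i\in\mathcal M$, and $\theta_i\in\mathcal M$. Thus $\Xi$ and $\Phi$ are surjective.

\emph{Injectivity.} For $u\in\Ten(V)$, let $B(u)$ be the corresponding ordinary polynomial in the $B(x)$. Put $D_n=\sum_{m\le n}\cL^\imath B(V^{\otimes m})$ and $D_{-1}=0$. By \eqref{G1} and \eqref{G2}, this is an exhaustive algebra filtration of $\tUD$. For $u\in V^{\otimes n}$ we have $\no{u}\equiv B(u)$ modulo $D_{n-1}$. So \eqref{G3} implies
\begin{equation}\label{eq:drop}
u\in V^{\otimes n},\ \ \mathrm{pr}\,u=0\quad\Longrightarrow\quad B(u)\in D_{n-1}.
\end{equation}
Let $a\in D_n\cap\ker\Phi$. Write $a\equiv\sum\ell_sB(u_s)$ modulo $D_{n-1}$, with linearly independent $\ell_s\in\cL$ and with $u_s\in V^{\otimes n}$. The degree $n$ component of $\Xi^{-1}\Phi(a)\in\cN$ is $\sum\ell_s\,\mathrm{pr}(u_s)$. Since $\cN\cong\cL\otimes\cN^+$, all $\mathrm{pr}(u_s)$ vanish. By \eqref{eq:drop}, $a\in D_{n-1}$. Induction on $n$ gives $a=0$.
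\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\begin{example}
Let $\I=\Z/4\Z$ be of type $A_3^{(1)}$, with $\tau i=i+2$. We may take $\lambda(\alpha_i)=(-1)^{i+1}$. Then $n_0=2$, with $\gamma_1=\alpha_0+\alpha_1$ and $\gamma_2=\alpha_1+\alpha_2$. The space $\fz$ is one-dimensional in each weight $m\delta$, $m\geq1$. The space $V$ consists of four currents, of weights $\alpha_1,\alpha_3,-\alpha_0,-\alpha_2$ modulo $\delta$. The relations \eqref{G3} can be taken quadratic and cubic.
\end{example}

\section{Presentation via generating functions}
\label{sec:gen}

Now let $\tau(0)=0$. We may take $\lambda=\rho$, and we use the notation of \S\ref{subsec:Dr}.

If $\tau\ne1$, then the type is untwisted and $x_{i,k}=o(i)^kT_{\omega_i}^{-k}\theta_i$ in the notation of \cite{Be94}. The signs $o(i)$ alternate on $\I_0$, so $\epsilon=o(i)o(\tau i)$ does not depend on $i$. If $\tau=1$, put $\epsilon=1$. In all cases,
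\[
\tau x_{i,k}=\epsilon^kx_{\tau i,k},\qquad\tau H_{i,m}=\epsilon^mH_{\tau i,m}.
\]
Define elements of $\tUi$ by
\begin{equation}\label{eq:gens}
C=\epsilon h_\delta,\qquad\Theta_i(z)=\psi_i(z)h_{\alpha_i},\qquad B_{i,k}=\Xi(x_{i,k}).
\end{equation}

\subsection{The contraction}

\begin{lemma}\label{lem:contr}
We have $\langle x_i(z),x_j(w)\rangle=\delta_{j,\tau i}\,\Delta_i(zw)\,\Theta_j(w)$. The $H_{i,m}$ form a basis of $\fp$.
\end{lemma}

\begin{proof}
By (D3), $(x_{j,k},x_{j,k})=a_j$ for all $k$. Let $\ell'\in\f_0$. The pairing $(x_{j,l},\ell'x_{i,k})$ vanishes for $i\ne j$, by weights. By (D3) and (D2),
\begin{equation}\label{eq:pair}
(x_{j,l},\ell'x_{j,k})=(x_{j,l-k},\ell'\theta_j)=a_j(\psi_{j,l-k},\ell'),
\end{equation}
where $\psi_{j,m}=0$ for $m<0$. Hence
\[
\langle x_{i,k},x_{j,l}\rangle=\delta_{j,\tau i}\,\epsilon^ka_j\,\psi_{j,l-k}h_{\alpha_j+k\delta}=\delta_{j,\tau i}\,a_iC^k\Theta_{j,l-k},
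\]
which is the first claim.

By \eqref{eq:pair}, for $l\geq0$ the part of $r(x_{j,l})$ with right factor of degree $1$ is $\sum_{k\ge0}\psi_{j,l-k}\otimes x_{j,k}$. Apply coassociativity, and take the component with third factor $x_{j,0}$ and the first two factors of degree $0$. This gives $r_0\psi_j(z)=\psi_j(z)\otimes\psi_j(z)$. So the $H_{j,m}$ are primitive, and by (D1) they form a basis of $\fp$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We make Definition~\ref{def:Dr} explicit, and apply Theorem~\ref{thm:main}.

Here $n_0=0$. By Proposition~\ref{prop:L}, $\cL^\imath$ is the commutative algebra freely generated by $C^{\pm1}$, the invertible elements $h_{\alpha_i}$ $(i\in\I_0)$, and the $H_{i,m}$. On $\f_0[C]$, left $*$-multiplication by $A_i(z)$ is ordinary multiplication plus a derivation. This derivation sends $A_i(z)$ to a series with coefficients in $\F[C]$. Hence the $*$-exponential of $A_i(z)$ equals $\psi_i(z)$ times a central series with constant term $1$. It follows that $C^{\pm1}$, $\Theta_{i,0}^{\pm1}$ and the $\Theta_{i,m}$ also generate $\cL^\imath$ freely as a commutative algebra.

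For fixed $j$, the $x_{j,l}$ are orthogonal of equal norm. So by (D2), the relation \eqref{G2} reads
\begin{equation}\label{eq:HB}
[H_{i,m},B_{j,l}]=b_{ijm}B_{j,l+m}-b_{\tau i,j,m}C^mB_{j,l-m}.
\end{equation}
Exponentiating, we see that \eqref{G1}, \eqref{G2} and the relations of $\cL^\imath$ are together equivalent to \eqref{R1} and \eqref{R2}.

In $\cN$, (D2) gives $x_j(w)\Theta_i(z)=g_{ij}(z/w)^{-1}\Theta_i(z)x_j(w)$. Abbreviate $x_{i_a}(z_a)$ to $X_a$. By Lemma~\ref{lem:contr}, the recursion \eqref{eq:no} becomes
\begin{multline}\label{eq:rec}
\no{X_1\cdots X_n}=B_{i_1}(z_1)\no{X_2\cdots X_n}\\
-\sum_{b\ge2,\ i_b=\tau i_1}\Delta_{i_1}(z_1z_b)\prod_{1<c<b}g_{i_bi_c}(z_b/z_c)^{-1}\;\Theta_{i_b}(z_b)\no{X_2\cdots\widehat{X_b}\cdots X_n}.
\end{multline}
In the $b$th summand, the exponent of $z_1$ selects one term of $\Delta_{i_1}$, and the other factors are power series in $z_b$. So each coefficient is a finite sum. Iterating \eqref{eq:rec} gives \eqref{eq:wick}. By (D4), we may take for $\mathcal R$ the coefficients of Drinfeld's relations. Then \eqref{G3} is the list \eqref{R3}--\eqref{R7}. This proves the theorem over $\F$.

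It remains to descend to $\Q(v)$. The elements $C$, $\Theta_{i,m}$, and $B_{j,l}=x_{j,l}$ for $l\ge0$, are defined over $\Q(v)$. Take $i=\tau j$ and $m=\td_j$ in \eqref{eq:HB}. Since $b_{jjm}\ne0$, downward induction on $l$ shows that every $B_{j,l}$ is defined over $\Q(v)$. So $\Phi$ is the scalar extension of a homomorphism of $\Q(v)$-algebras, which must itself be an isomorphism. \qed

\subsection{Examples}

\begin{example}
In type $A_2^{(2)}$ the set $\I_0$ has one element, which we drop from the notation. Here
\[
p(z,w)=(w-v^4z)(w+v^{-2}z),\qquad g(u)=\frac{(v^4-u)(v^{-2}+u)}{(1-v^4u)(1+v^{-2}u)} .
\]
Put $P=z_1^{-1}-(v^2+v^4)z_2^{-1}+v^6z_3^{-1}$. The split $\imath$quantum group is defined by \eqref{R1}, \eqref{R2}, and the two relations
\begin{gather*}
\Sym p(z_1,z_2)B(z_1)B(z_2)=\Sym p(z_1,z_2)\Delta(z_1z_2)\Theta(z_2),\\
\begin{split}
\Sym P\,B(z_1)B(z_2)B(z_3)=\Sym P\,\Big(&\Delta(z_2z_3)B(z_1)\Theta(z_3)+\Delta(z_1z_2)\Theta(z_2)B(z_3)\\
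&+\Delta(z_1z_3)\,g(z_3/z_2)^{-1}\Theta(z_3)B(z_2)\Big).
\end{split}
\end{gather*}
\end{example}

\begin{example}
In the twisted types, \eqref{R6} says that its left side without colons equals
\[
\Sym P_\kappa\,\Delta_i(z_1z_2)\Big(B_j(w)\Theta_i(z_2)+\big(1-(v^\kappa+v^{-\kappa})g_{ij}(z_2/w)^{-1}\big)\Theta_i(z_2)B_j(w)\Big).
\]
\end{example}

\begin{example}\label{ex:LWZ}
Take type $A_2^{(1)}$ with $\tau=(1\,2)$, and let $j=\tau i$. Then \eqref{R5} says that its left side without colons equals
\begin{multline*}
\Sym\Delta_i(z_2w)\Big(B_i(z_1)\big(\Theta_j(w)-[2]\Theta_i(z_2)\big)+\big(g_{ij}(w/z_1)^{-1}-[2]\big)\Theta_j(w)B_i(z_1)\\
+\big(1+g_{ii}(z_2/z_1)^{-1}\big)\Theta_i(z_2)B_i(z_1)\Big).
\end{multline*}
Identify our $-v\,\Theta_{\tau i}(z)$ with the series $\mathbb K_i\boldsymbol\Theta_{\tau i}(z)$ of \cite{LWZ23}. After each $\Theta$ is moved to the right by \eqref{R2}, this becomes the Serre relation of \cite[\S5.3]{LWZ23}. The relations \eqref{R1}, \eqref{R2} and \eqref{R4} become the other relations listed there.
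\end{example}

\end{document}
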